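\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\rarr}{\twoheadrightarrow}
\newcommand{\larr}{\rightarrowtail}
\newcommand{\fuse}{\bullet}
\newcommand{\with}{\mathop{\&}\nolimits}
\newcommand{\bang}[1]{{!}_{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rep}{\mathrel{\triangleright}}
\newcommand{\ret}{\mathrel{\blacktriangleright}}
\newcommand{\aff}{\succcurlyeq}
\newcommand{\pack}{\ms{pack}}
\newcommand{\rk}{\operatorname{rk}}

\title{Set-Theoretic Substructural Polymorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

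\begin{document}
\maketitle

\begin{abstract}
Reynolds proved that the polymorphic $\lambda$-calculus has no model in which
types are sets and function types contain all functions. We determine how much
reuse of variables this obstruction requires. Our setting is an ordered calculus
with impredicative quantifiers and set-indexed sums and products, in which reuse
is governed by an ordered semiring of grades. We prove that it has a
set-theoretic model if and only if there is no infinite sequence of grades with
$r_n \ge v_n(1+r_{n+1})$ and $v_n \neq 0$. Whenever a model exists, there is one
that is parametric, both for ordinary relations and for relations indexed by a
monoid. In particular, second-order elementary and soft affine logic have
parametric set-theoretic models, although they allow unbounded copying and
iteration. The main tool is a uniform interpolation theorem for graded programs.
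\end{abstract}

\section{Introduction}

The simplest reading of a functional program takes a type to be a set and a
function type to be the set of all functions. Parametricity was invented in an
attempt to extend this reading to polymorphism. Reynolds~\cite{Reynolds83}
proposed that $\forall\alpha.\,A$ should denote a collection of families indexed
by all sets, restricted by a uniformity condition strong enough to make the
collection a set again. A year later he proved that no such condition
exists~\cite{Reynolds84}. Parametricity and its free theorems~\cite{Wadler89}
have since been justified by operational, domain-theoretic, or realizability
methods instead.

Substructural types strengthen parametricity. Aberl\'e, Martens, and
Pfenning~\cite{AMP25} index a logical predicate by a monoid of resources and show
that an ordered polymorphic type often determines its inhabitant. It is natural
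to ask whether this additional uniformity is enough to realize Reynolds's original
proposal. The question has to be asked for a range of disciplines, since a useful
language permits some reuse of variables. Many such disciplines can be described
by a semiring of \emph{grades}, where $\bang{r}A$ is an $A$ that may be used
according to $r$~\cite{Brunel14,Ghica14}.

In this paper we answer the question in terms of the semiring. Write $r \succ s$
if $r \ge v(1+s)$ for some $v \ne 0$. This says that a resource of grade $r$,
possibly after moving under a modality, can be used once with $s$ left over. Our
main result, Theorem~\ref{thm:main}, is that
\begin{center}
\emph{graded polymorphism has a set-theoretic model if and only if $\succ$ is
well-founded.}
\end{center}
Quantifiers may be nested arbitrarily and instantiated at any type. The model we
construct satisfies the abstraction theorem and the identity extension lemma,
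including their versions for monoid-indexed relations.

The boundary is not the presence of contraction. Elementary affine
logic~\cite{Girard98,Danos03} has full contraction on its exponential and
represents every elementary function, and it falls on the positive side. In its
model the Church numerals denote $\mathbb{N}$, and the functions between them are
all of $\mathbb{N}^{\mathbb{N}}$. Unrestricted functions, real-valued grades, and
streams fall on the negative side.

The negative direction adapts Reynolds's argument, and most of the paper concerns
the positive one. We show that everything a graded program can do with an
abstract type $\beta$ factors through a single interface that does not mention
$\beta$. Each call through this interface consumes resources, so the interface is
a well-founded tree and denotes a set. A family is uniform when it factors
through that set.

\section{A Graded Ordered Calculus}
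\label{sec:calc}

We work in classical set theory with choice. The role of the class of all sets is
played by a universe $\U = V_\kappa$, with $\kappa$ strongly inaccessible. All
index sets belong to $\U$.

A \emph{grade semiring} is a semiring $R \in \U$, not necessarily commutative,
with $0 \ne 1$ and no zero divisors, together with a partial order in which $0$
is least and both operations are monotone. The types over $R$ are
\[
A,B ::= \alpha \mid A \rarr B \mid A \larr B \mid A_1 \fuse \cdots \fuse A_n
\mid \oplus_{i \in I} A_i \mid \with_{i \in I} A_i \mid \bang{r}A
\mid \forall\alpha.\,A \qquad (n \ge 0,\ r \ne 0).
\]
The notation for the two implications and for fuse follows~\cite{AMP25}. We write
$\mb{1}$ for the empty fuse, $\top$ for the empty $\with$, and
$\mb{2} = \mb{1} \oplus \mb{1}$. Types and terms are well-founded trees with
finitely many free variables. Infinite sums provide inductive data, for example
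$\ms{list}\,\alpha = \oplus_{n \in \mathbb{N}}\, \alpha^{\fuse n}$.

Figure~\ref{fig:rules} gives the typing rules, where $\Omega$ is a finite ordered
context. We identify a term with its derivation. Exchange is optional, and our
results hold with or without it. Ordered and linear polymorphism without
weakening are subsystems, so they inherit every model.

\begin{figure}[ht]
\small
\begin{gather*}
\frac{}{x{:}A \vdash x : A}
\qquad
\frac{\Omega_L\,\Omega_R \vdash e : C}{\Omega_L\,(x{:}A)\,\Omega_R \vdash e : C}
\qquad
\frac{\Omega\,(x{:}A) \vdash e : B}{\Omega \vdash \lambda x.\,e : A \rarr B}
\qquad
\frac{(x{:}A)\,\Omega \vdash e : B}{\Omega \vdash \lambda x.\,e : A \larr B}
\\[1ex]
\frac{\Omega \vdash e : A \rarr B \quad \Omega' \vdash e' : A}
     {\Omega\,\Omega' \vdash e\,e' : B}
\qquad
\frac{\Omega \vdash e : A \larr B \quad \Omega' \vdash e' : A}
     {\Omega'\,\Omega \vdash e\,e' : B}
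\\[1ex]
\frac{\Omega_i \vdash e_i : A_i \quad (1 \le i \le n)}
     {\Omega_1 \cdots \Omega_n \vdash (\vec e\,) : A_1 \fuse \cdots \fuse A_n}
\qquad
\frac{\Omega \vdash e : A_1 \fuse \cdots \fuse A_n \quad
      \Omega_L\,(\vec x{:}\vec A)\,\Omega_R \vdash e' : C}
     {\Omega_L\,\Omega\,\Omega_R \vdash \mb{match}\ e\ (\vec x \Rightarrow e') : C}
\\[1ex]
\frac{\Omega \vdash e : A_j}{\Omega \vdash j(e) : \oplus_i A_i}
\qquad
\frac{\Omega \vdash e : \oplus_i A_i \quad
      \Omega_L\,(x{:}A_i)\,\Omega_R \vdash e_i : C \quad (\text{all } i)}
     {\Omega_L\,\Omega\,\Omega_R \vdash \mb{match}\ e\ \{i(x) \Rightarrow e_i\}_i : C}
\\[1ex]
\frac{\Omega \vdash e_i : A_i \quad (\text{all } i)}
     {\Omega \vdash \langle e_i\rangle_i : \with_i A_i}
\qquad
\frac{\Omega \vdash e : \with_i A_i}{\Omega \vdash e.j : A_j}
\qquad
\frac{\Omega \vdash e : C \quad \beta \text{ not free in } \Omega}
     {\Omega \vdash \Lambda\beta.\,e : \forall\beta.\,C}
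\qquad
\frac{\Omega \vdash e : \forall\beta.\,C}{\Omega \vdash e[B] : C[B/\beta]}
\\[1ex]
\frac{\Omega_i \vdash e_i : \bang{r}A_i \quad (1 \le i \le n) \qquad
      (\vec x{:}\vec A) \vdash e : B}
     {\Omega_1 \cdots \Omega_n \vdash
      \mb{box}\ (\vec e\ \mb{as}\ \vec x)\ \mb{in}\ e : \bang{r}B}
\qquad
\frac{\Omega \vdash e : A \quad \ms{c} : A \Rightarrow B}{\Omega \vdash \ms{c}(e) : B}
\\[1ex]
\ms{sub} : \bang{r}A \Rightarrow \bang{s}A \quad (r \ge s)
\qquad
\ms{split} : \bang{r+s}A \Rightarrow \bang{r}A \fuse \bang{s}A
\\
\ms{dig} : \bang{rs}A \Rightarrow \bang{r}\bang{s}A
\qquad
\ms{der} : \bang{1}A \Rightarrow A
\end{gather*}
\caption{Graded ordered natural deduction}
\label{fig:rules}
\end{figure}

\begin{definition}
Put $r \succ s$ if $r \ge v(1+s)$ for some $v \ne 0$. The semiring $R$ is
\emph{well-founded} if there is no infinite sequence
$r_0 \succ r_1 \succ \cdots$.
\end{definition}

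Here are three well-founded semirings.
\begin{itemize}
\item \emph{Bounded reuse} is given by $\mathbb{N}$, where $r \succ s$ implies
$r > s$.
\item The \emph{soft} semiring is $\mathbb{N}[x]$, ordered by eventual
domination. This is a well-order, and again $r \succ s$ implies $r > s$. Since
$x \ge n$ for all $n$, the modality $\bang{x}$ has the multiplexing rule of soft
linear logic~\cite{Lafont04}, from $\bang{x}A$ to $A^{\fuse n}$.
\item The \emph{elementary} semiring is $\mathbb{N}[x]/(x+x=x)$, ordered
coefficientwise. The modality $\bang{x}$ has contraction and is the exponential
of elementary affine logic. Suppose $r \ge v(1+s)$. If $v$ has positive degree,
then $r$ has larger degree than $s$. If $v$ is a nonzero constant, then $r$ has at
least the degree of $s$ and a larger constant term. So the pair of degree and
constant term decreases lexicographically.
\end{itemize}
On the other hand, the semiring $0 < 1 < \omega$ has $\omega \succ \omega$. Its
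type $\bang{\omega}A \rarr B$ plays the role of an unrestricted function type. The
nonnegative reals, used to track sensitivity~\cite{Reed10}, have $1 \succ 1$
because $1 \ge \frac12(1+1)$.

\section{Set-Theoretic Models and Their Logical Relations}
\label{sec:models}

An \emph{environment} $\xi$ maps type variables to members of $\U$.

\begin{definition}
A \emph{set-theoretic model} assigns to each type $A$ and environment $\xi$ a set
$\sem{A}\xi \in \U$, depending only on the free variables of $A$, subject to four
conditions.
\begin{enumerate}
\item $\sem{\alpha}\xi = \xi(\alpha)$. Both implications denote the set of
\emph{all} functions, $\fuse$ and $\with$ denote cartesian products, $\oplus$
denotes disjoint union, and $\sem{\bang{r}A}\xi = \sem{A}\xi$.
\item $\sem{\forall\beta.\,C}\xi$ is a subset of
$\prod_{Y \in \U} \sem{C}\xi[\beta \mapsto Y]$ of cardinality less than $\kappa$.
We identify it with a member of $\U$ along a bijection that depends only on the
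subset.
\item $\sem{A[B/\alpha]}\xi = \sem{A}\xi[\alpha \mapsto \sem{B}\xi]$.
\item The usual clauses define a function
$\sem{e}\xi : \sem{\Omega}\xi \to \sem{A}\xi$ for each $\Omega \vdash e : A$.
Here $\mb{box}$ is substitution, $\ms{split}$ is the diagonal, the other coercions
are identities, and $e[B]$ selects the component at $\sem{B}\xi$. The content of
this condition is that the family denoted by $\Lambda\beta.\,e$ always lies in the
chosen subset.
\end{enumerate}
\end{definition}

Nothing substructural is visible in the interpretation of the connectives. In
particular, weakening cannot be kept out. The term
$\lambda c.\,\Lambda\alpha.\,\lambda x.\,c\,\langle\rangle$ has type
$(\top \rarr \mb{1}) \rarr \forall\alpha.\,\alpha \rarr \mb{1}$ without using
weakening, so $\forall\alpha.\,\alpha \rarr \mb{1}$ is inhabited in every model.
This is why we included the rule, and why our monoids are ordered.

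A \emph{resource monoid} $M$ is a partially ordered monoid, with monotone
multiplication, whose unit $\epsilon$ is least. An \emph{$M$-relation} between $Y$
and $Y'$ is a family of relations $\rho_m \subseteq Y \times Y'$ that increases
with $m \in M$. Let $S$ assign to each $\alpha$ an $M$-relation between
$\xi(\alpha)$ and $\xi'(\alpha)$. The following binary form of the predicate
of~\cite{AMP25} defines an $M$-relation between $\sem{A}\xi$ and $\sem{A}\xi'$. We
omit $S$ where it is passed on unchanged.
\[
\begin{array}{lcl}
m \Vdash^S a \sim a' \in [\alpha] & \iff & (a,a') \in S(\alpha)_m \\
m \Vdash f \sim f' \in [A \rarr B] & \iff &
  n \Vdash a \sim a' \in [A] \text{ implies } mn \Vdash fa \sim f'a' \in [B] \\
m \Vdash f \sim f' \in [A \larr B] & \iff &
  n \Vdash a \sim a' \in [A] \text{ implies } nm \Vdash fa \sim f'a' \in [B] \\
m \Vdash a \sim a' \in [A_1 \fuse \cdots \fuse A_n] & \iff &
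  \exists \vec m.\ m_1 \cdots m_n \le m \text{ and }
  \forall i.\ m_i \Vdash a_i \sim a'_i \in [A_i] \\
m \Vdash (i,a) \sim (i',a') \in [\oplus_i A_i] & \iff &
  i = i' \text{ and } m \Vdash a \sim a' \in [A_i] \\
m \Vdash a \sim a' \in [\with_i A_i] & \iff &
  \forall i.\ m \Vdash a_i \sim a'_i \in [A_i] \\
m \Vdash a \sim a' \in [\bang{r}A] & \iff & \epsilon \Vdash a \sim a' \in [A] \\
m \Vdash^S t \sim t' \in [\forall\beta.\,C] & \iff &
  \forall Y,Y',\rho.\ m \Vdash^{S,\beta \mapsto \rho} t_Y \sim t'_{Y'} \in [C]
\end{array}
\]
A context is treated as the fuse of its types. We write $\ms{Eq}$ for the
$M$-relation that is equality at every $m$.

Let $\MM$ be a set of resource monoids, all commutative if exchange is allowed. A
model is \emph{$\MM$-parametric} if two properties hold for each $M \in \MM$.
\emph{Identity extension}: if every $S(\alpha)$ is $\ms{Eq}$, so is the relation at
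every type. \emph{Abstraction}: every term sends inputs related at $m$ to outputs
related at $m$. For the trivial monoid these are Reynolds's requirements.

\begin{theorem}[Classification]
\label{thm:main}
Let $R$ be a grade semiring.
\begin{enumerate}
\item If $R$ is not well-founded, the calculus has no set-theoretic model, even
if exchange and weakening are omitted.
\item If $R$ is well-founded, the calculus has an $\MM$-parametric set-theoretic
model for every $\MM$.
\end{enumerate}
\end{theorem}

\section{Inexhaustible Resources}
\label{sec:neg}

We start with the first part, which uses the double powerset as
in~\cite{Reynolds84,ReynoldsPlotkin93}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Suppose $r_n \ge v_n(1+r_{n+1})$ with $v_n \ne 0$ for all $n$. Then every $r_n$ is
nonzero. Put $TA = (A \rarr \mb{2}) \larr \mb{2}$. From
$\Omega\,(p{:}A) \vdash e : B$ we obtain
\[
\Omega\,(q{:}TA) \vdash T(p.e)\,q : TB,
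\qquad\text{where } T(p.e)\,q = \lambda k.\,q\,(\lambda p.\,k\,e).
\]
Define
\[
H = \with_{n \in \mathbb{N}} \bigl(T(\bang{v_{n+1}}\alpha) \rarr \alpha\bigr),
\qquad
P_n = \forall\alpha.\ \bang{r_n}H \larr \bang{v_n}\alpha .
\]
In the context $y : \bang{v_n}TP_{n+1}$, the following term has type $P_n$:
\[
\begin{array}{l}
\ms{in}_n = \Lambda\alpha.\,\lambda d.\ \mb{match}\ \ms{split}(\ms{sub}(d))\
\bigl((d_1,d_2) \Rightarrow \\
\qquad\qquad \mb{box}\ (d_1,\ms{dig}(d_2),y\ \mb{as}\ f,d',q)\ \mb{in}\
(f.n)\,(T(p.\,p[\alpha]\,d')\,q)\bigr).
\end{array}
\]
Here $\ms{sub}$ passes from grade $r_n$ to $v_n + v_n r_{n+1}$. The body of the box
has context $(f{:}H)\,(d'{:}\bang{r_{n+1}}H)\,(q{:}TP_{n+1})$. Neither exchange nor
weakening is used.

Assume there is a model. On sets, $T$ is the covariant functor
$X \mapsto 2^{2^X}$, which preserves injections and surjections. Choose an infinite
cardinal $\lambda < \kappa$ that bounds the size of every $\sem{P_n}$, and a set
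$X \in \U$ of size $2^{2^\lambda}$. Call an element of $TX$ \emph{small} if it
comes from $TY$ for some $Y \subseteq X$ of size at most $\lambda$. There are at
most $|X|^\lambda \cdot 2^{2^\lambda} = |X|$ small elements, so some
$f : TX \to X$ is injective on them.

Define $F_n : \sem{P_n} \to X$ by $F_n(p) = p_X(f,f,\ldots)$, and let $X_n$ be its
image. Evaluating the term above gives
\[
F_n(\sem{\ms{in}_n}(y)) = f(T(F_{n+1})(y)) \qquad (y \in T\sem{P_{n+1}}).
\]
The image of $T(F_{n+1})$ consists of $|TX_{n+1}|$ small elements, and $f$ maps
them injectively into $X_n$. By Cantor's theorem $|X_n| > |X_{n+1}|$ for all $n$,
which is impossible.
\end{proof}

If the $v_n$ take only finitely many values, a finite $\with$ suffices. This covers
both negative examples of Section~\ref{sec:calc}. The proof also excludes a type
$\ms{stream}\,A$ that denotes $\sem{A}^{\mathbb{N}}$ and has the usual destructor
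into $A \fuse \ms{stream}\,A$. For this, replace $\bang{r_n}H$ by
$\ms{stream}\,H$, use the destructor in place of $\ms{split}$, and erase the other
modalities.

From now on $R$ is well-founded.

\section{Metered Interfaces}
\label{sec:int}

We introduce an auxiliary language in continuation-passing style. It has no
quantifiers, but its accounting is more flexible: several resources can be charged
to a single variable.

A \emph{module} is a left $R$-semimodule $G \in \U$ with a partial order in which
$0$ is least, and in which addition and the action are monotone in both arguments.
A \emph{homomorphism} is a monotone linear map. For $a,b \in G$ we write
$a \aff b$ if $a \ge vb$ for some $v \ne 0$. This relation contains $\ge$, and it
is transitive because $R$ has no zero divisors.

\begin{definition}
An \emph{interface} $N$ is, inductively, a type variable or an \emph{object
interface} $(G,g,(c_j,\Theta_j)_{j \in J})$. Here $G$ is a module and $g \in G$ is
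the \emph{budget}. Each \emph{method} $j$ has a \emph{cost} $c_j \in G$ and a finite
list $\Theta_j$ of argument interfaces. We require:
\begin{enumerate}
\item[(I1)] $g \aff c_j$ for all $j$;
\item[(I2)] the relation $a \succ_N b$, defined by $\exists j.\ a \aff c_j + b$, is
well-founded.
\end{enumerate}
\end{definition}

Let $\rk_N(a)$ be the ordinal rank of $a$ under $\succ_N$. By transitivity,
\begin{equation}
\label{eq:rank}
a \aff b \implies \rk_N(a) \ge \rk_N(b),
\qquad
a \aff c_j + b \implies \rk_N(a) > \rk_N(b).
\end{equation}
We write $G_N$ and $g_N$ for the module and budget of $N$, with $G_\alpha = R$ and
$g_\alpha = 1$. A context $\Gamma$ is a finite list of variables with interfaces,
whose order is immaterial. Its module $G_\Gamma$ is the product of their modules,
with injections $\iota_x$, and $g_\Gamma$ is the tuple of their budgets.

We define \emph{commands} and \emph{values} over $\Gamma$ inductively. A command has
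a \emph{grade} in $G_\Gamma$. A value of interface $N$ has a \emph{tariff}, which is
a homomorphism $\varphi : G_N \to G_\Gamma$ that converts uses of the value into
uses of the context. The \emph{price} of the value is $\varphi g_N$.
\begin{description}
\item[(var)] A variable $x{:}\alpha$ of $\Gamma$ is a value of interface $\alpha$
with tariff $\iota_x$.
\item[(obj)] Let $N = (G,g,(c_j,\Theta_j)_j)$ and let $\varphi : G \to G_\Gamma$ be
a homomorphism. If each $\tau_j$ is a command over $\Gamma,\theta{:}\Theta_j$ of
grade $(\varphi c_j, g_{\Theta_j})$, then $\lambda(j,\theta).\,\tau_j$ is a value of
interface $N$ with tariff $\varphi$.
\item[(call)] Let the variable $k$ of $\Gamma$ have a method $j$ with cost $c_j$
and arguments $N_1,\ldots,N_n$. If $w_i$ is a value of interface $N_i$ with tariff
$\varphi_i$, then $k(j,\vec w)$ is a command of every grade
$a \ge \iota_k c_j + \sum_i \varphi_i g_{N_i}$.
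\end{description}

The semantics ignores all accounting. Let $\sigma$ map type variables to
\emph{nonempty} sets in $\U$. Put $\alpha\sigma = \sigma(\alpha)$, interpret lists
as products, and for an object interface let $N\sigma$ be the set of all functions
$\coprod_j \Theta_j\sigma \to \{0,1\}$. Every $N\sigma$ is a nonempty member of
$\U$. Commands and values denote functions $\Gamma\sigma \to \{0,1\}$ and
$\Gamma\sigma \to N\sigma$ in the evident way. Equations between them are meant to
hold for all $\sigma$. Unused variables can always be added with grade $0$.

\begin{lemma}[Identity and Substitution]
\label{lem:subst}
\leavevmode
\begin{enumerate}
\item For every variable $x{:}N$ of $\Gamma$, some value with tariff $\iota_x$
denotes the projection onto $x$. We write this value as $x$.
\item Let $w$ be a value of interface $N$ over $\Gamma$ with tariff $\varphi$. For a
command $\tau$ over $\Gamma,x{:}N$ of grade $(a,b)$, some command over $\Gamma$ of
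grade $a + \varphi b$ denotes $\gamma \mapsto \tau(\gamma,w(\gamma))$. The same
holds for values, a tariff $(\psi,\chi)$ becoming $\psi + \varphi\chi$.
\item Let $\nu : G_\Gamma \to G_{\Gamma[N/\alpha]}$ be $r \mapsto r g_N$ on variables
of interface $\alpha$ and the identity on the others. A command of grade $a$, or
value of price $a$, over $\Gamma$ yields one of grade or price $\nu a$ over
$\Gamma[N/\alpha]$. Its denotation at $\sigma$ is the original denotation at
$\sigma[\alpha \mapsto N\sigma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is by induction on $N$, using $\lambda(j,\theta).\,x(j,\theta)$.

Part 2 is by induction on the height of $N$, with an inner induction on the command
or value. The value $x$ is replaced by $w$. Apart from this, every case follows from
the inner hypothesis and linearity of $\varphi$, except a call $x(j,\vec u)$. In
that case $w = \lambda(j,\theta).\,\tau_j$. Let $u_i$ have interface $N_i$ and
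tariff $(\psi_i,\chi_i)$, so that
\[
a \ge \textstyle\sum_i \psi_i g_{N_i},
\qquad
b \ge c_j + \sum_i \chi_i g_{N_i}.
\]
The inner hypothesis gives values $u'_i$ over $\Gamma$ with tariffs
$\psi_i + \varphi\chi_i$. Each $N_i$ has smaller height than $N$, so we may
substitute the $u'_i$ into $\tau_j$ one at a time. The result has the required
denotation, and grade
$\varphi c_j + \sum_i (\psi_i + \varphi\chi_i) g_{N_i} \le a + \varphi b$.

Part 3 is by induction on the command or value. Compose the tariff in each use of
(obj) with $\nu$, and replace each use of (var) at $\alpha$ by the value from
part 1.
\end{proof}

We write $[\Theta_i]_{i \in I}$ for $(R,1,(1,\Theta_i)_{i \in I})$, and
$\neg\Theta$ when there is a single method, whose name we omit. For these
interfaces (I2) holds because $R$ is well-founded. If each $\tau_i$ has grade
$(a,g_{\Theta_i})$, then $\lambda(i,\theta).\,\tau_i$ is a value of
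$[\Theta_i]_i$ with tariff $r \mapsto ra$, and hence with price $a$. A command over
$\Gamma$ is \emph{on budget} if it has grade $g_\Gamma$.

\section{Uniform Interpolation}
\label{sec:ui}

Fix a type variable $\beta$, and call an interface \emph{plain} if $\beta$ does not
occur in it. For a list $\Xi$, let $\Xi^0$ be its plain part and $\Xi^1$ the rest,
and similarly for tuples. A \emph{$\beta$-context} is a context in which every
interface is $\beta$ or an object interface.

For a $\beta$-context $\Gamma$ and $h \in G_\Gamma$, we define a plain object
interface $E(\Gamma,h)$ with module $G_\Gamma$ and budget $h$. It describes a proxy
that holds $\Gamma$ and makes calls on behalf of a client who cannot mention
$\beta$.

\paragraph{Methods.}
A method $\mu$ consists of a variable $k$ of $\Gamma$, a method $j$ of $k$ with
cost $c_j$ and arguments $N_1,\ldots,N_n$, and the following data for each $N_i$
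that is not plain:
\begin{itemize}
\item if $N_i = \beta$, a variable $y_i{:}\beta$ of $\Gamma$, in which case we put
$\varphi_i = \iota_{y_i}$;
\item otherwise, a homomorphism $\varphi_i : G_{N_i} \to G_\Gamma$.
\end{itemize}
Its cost is $c_\mu = \iota_k c_j + \sum_i \varphi_i g_{N_i}$, summed over these $i$.
We keep only the methods with $h \aff c_\mu$.

\paragraph{Arguments.}
The method $\mu$ takes one argument $u_i$ for each $N_i \ne \beta$. If $N_i$ is
plain, $u_i$ has interface $N_i$. If $N_i = (G,g,(c_l,\Xi_l)_l)$ is not plain, $u_i$
has the interface $N'_i$ obtained from $N_i$ by replacing each list $\Xi_l$ with
\[
\Xi_l^0,\ E\bigl((\Gamma,\Xi_l^1),\,h_{il}\bigr),
\qquad\text{where } h_{il} = (\varphi_i c_l,\ g_{\Xi_l^1}).
\]

\paragraph{Packing.}
The function $\pack = \pack_{\Gamma,h} : \Gamma\sigma \to E(\Gamma,h)\sigma$ is given
by
\begin{equation}
\label{eq:pack}
\pack(\gamma)(\mu,\vec u) = \gamma_k(j,\vec w),
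\qquad
w_i =
\begin{cases}
u_i & N_i \text{ plain},\\
\gamma_{y_i} & N_i = \beta,\\
\lambda(l,\theta).\,u_i\bigl(l,\theta^0,\pack(\gamma,\theta^1)\bigr)
  & \text{otherwise},
\end{cases}
\end{equation}
where the inner $\pack$ is the one for $(\Gamma,\Xi_l^1)$ and $h_{il}$.

\begin{lemma}[Termination]
\label{lem:term}
This recursion is well-founded, and $E(\Gamma,h)$ is a plain interface whose type
variables all occur in $\Gamma$.
\end{lemma}

\begin{proof}
To $(\Gamma,h)$ assign the finite multiset of pairs
$(\text{height of } N,\ \rk_N(h_x))$, one for each variable $x$ with an object
interface $N$. Order pairs lexicographically and multisets by the multiset
extension, which is well-founded~\cite{Dershowitz79}.

Consider the recursive call at $h_{il}$. We have
$h \aff \iota_k c_j + \varphi_i g$ because $\mu$ was kept, and
$\varphi_i g \aff \varphi_i c_l$ by (I1) for $N_i$. By \eqref{eq:rank}, the rank of
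$k$ strictly decreases and the ranks of the other old variables do not increase.
The new variables $\Xi_l^1$ have smaller height than $k$. So the multiset decreases.

The methods form a set in $\U$, since each set of homomorphisms belongs to $\U$.
Condition (I1) holds by construction. For (I2), suppose $a \aff c_\mu + b$. By
\eqref{eq:rank}, the rank decreases strictly from $a_k$ to $b_k$, and weakly at
every other object variable. There are finitely many variables, so this cannot
happen infinitely often. The claims about type variables follow by induction.
\end{proof}

\begin{lemma}[Factorization]
\label{lem:factor}
Let $\Gamma$ be a $\beta$-context, $h \in G_\Gamma$, and $\Delta$ a plain context.
\begin{enumerate}
\item For every command $\tau$ over $\Gamma,\Delta$ of grade $(a,d)$ with
$h \aff a$, there is a command $\tau'$ over $z{:}E(\Gamma,h),\Delta$ of the same
grade such that $\tau(\gamma,\delta) = \tau'(\pack(\gamma),\delta)$.
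\item The same holds for every value of a plain interface $N$ whose tariff
$(\varphi,\psi)$ satisfies $h \aff \varphi g_N$. The tariff is unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
By simultaneous induction on the command or value, for all $\Gamma$, $h$, and
$\Delta$.
\begin{description}
\item[Case:] (var). A variable whose interface is a plain type variable belongs to
$\Delta$, so we keep it.

\item[Case:] (obj). The lists $\Theta_j$ are plain, and (I1) gives
$h \aff \varphi g_N \aff \varphi c_j$. Apply part 1 to each $\tau_j$, with plain
context $\Delta,\Theta_j$, and use (obj) again.

\item[Case:] (call) with head in $\Delta$. Every argument has a plain interface
$N_i$, and its tariff $(\varphi_i,\psi_i)$ satisfies
$h \aff a \ge \varphi_i g_{N_i}$. Apply part 2 to each argument and use (call)
again.

\item[Case:] (call) $k(j,\vec w)$ with $k$ in $\Gamma$. Let $w_i$ have interface
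$N_i$ and tariff $(\varphi_i,\psi_i)$. We treat the arguments in turn.

If $N_i$ is plain, part 2 gives a value $u_i$ over $z,\Delta$ with the same tariff.

If $N_i = \beta$, then $w_i$ is a variable $y_i$ of $\Gamma$.

Otherwise $w_i = \lambda(l,\theta).\,\tau_l$. Regard $\tau_l$ as a command over the
$\beta$-context $\Gamma,\Xi_l^1$, where its grade is $h_{il}$, and the plain context
$\Delta,\Xi_l^0$, where its grade is $(\psi_i c_l, g_{\Xi_l^0})$. Part 1, with
$h_{il}$ in place of $h$, gives a command $\tau'_l$ of the same grade such that
\[
\tau_l(\gamma,\delta,\theta) = \tau'_l(\pack(\gamma,\theta^1),\delta,\theta^0).
\]
Since $h_{il}$ is the budget of $E((\Gamma,\Xi_l^1),h_{il})$, rule (obj) assembles
the $\tau'_l$ into a value $u_i$ of interface $N'_i$ over $\Delta$, with tariff
$\psi_i$.

Now $k$, $j$, and the $y_i$ and $\varphi_i$ of the non-plain arguments determine a
method $\mu$. It was kept, because $h \aff a \ge c_\mu$. Put
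$\tau' = z(\mu,\vec u)$. This call charges
$c_\mu + \sum_{N_i \text{ plain}} \varphi_i g_{N_i} \le a$ to $z$ and
$\sum_i \psi_i g_{N_i} \le d$ to $\Delta$. The required equation is
\eqref{eq:pack}. \qedhere
\end{description}
\end{proof}

We also need to move between interpretations. Suppose we have functions
$f : \sigma(\alpha) \to \sigma'(\alpha)$ and $f' : \sigma'(\alpha) \to \sigma(\alpha)$
for each $\alpha$, not necessarily inverse. Extend them to all interfaces,
componentwise on lists and by
\[
(fo)(j,\theta) = o(j,f'\theta),
\qquad
(f'o)(j,\theta) = o(j,f\theta)
\]
on objects. Finally, for an object interface $K$, put
$\exists\beta.K = E((k{:}K),g_K)$.

\begin{theorem}[Uniform Interpolation]
\label{thm:ui}
The plain interface $\exists\beta.K$ and the function
$\pack : K\sigma \to (\exists\beta.K)\sigma$ have the following properties.
\begin{enumerate}
\item $\pack$ is denoted by a value over $k{:}K$ of price $g_K$.
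\item If $\Delta$ is plain and $\tau$ is on budget over $\Delta,k{:}K$, then
$\tau(\delta,k) = \tau'(\delta,\pack(k))$ for some $\tau'$ that is on budget over
$\Delta,z{:}\exists\beta.K$. The denotation of $\tau'$ does not depend on
$\sigma(\beta)$.
\item If $N$ is plain and $\alpha \ne \beta$, then
$\exists\beta.(K[N/\alpha]) = (\exists\beta.K)[N/\alpha]$. The function $\pack$ for
$K[N/\alpha]$ at $\sigma$ is the one for $K$ at $\sigma[\alpha \mapsto N\sigma]$.
\item If $\sigma(\beta) = \sigma'(\beta)$ and $f,f'$ are identities at $\beta$, then
$\pack(fk) = f\,\pack(k)$, and likewise for $f'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 2 is Lemma~\ref{lem:factor}, together with the fact that a command over a plain
context involves only plain interfaces. We prove the other parts for all
$E(\Gamma,h)$, by induction on the measure of Lemma~\ref{lem:term}.

For part 1, we show that $\pack$ is a value with the identity tariff. In the third
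clause of \eqref{eq:pack}, the body charges $c_l$ to $u_i$ and $g_{\Xi_l^0}$ to
$\theta^0$. By induction it charges $h_{il} = (\varphi_i c_l, g_{\Xi_l^1})$ to
$\gamma,\theta^1$. So $w_i$ is a value with tariff $\varphi_i + \iota_{u_i}$. Hence
$k(j,\vec w)$ charges $c_\mu$ to $\Gamma$ and charges each $u_i$ its budget, as (obj)
requires.

For part 3, the substitution does not change which interfaces are plain, or the
module, budget, and costs of any object interface. The construction passes plain
arguments along without inspecting them. It therefore produces the same methods and
the same equation \eqref{eq:pack} before and after the substitution.

For part 4, we have $\pack(f\gamma)(\mu,\vec u) = \gamma_k(j,f'\vec w)$, where
$\vec w$ is built from $f\gamma$ and $\vec u$ by \eqref{eq:pack}. In the first two
clauses, $f'w_i$ is $f'u_i$ and $\gamma_{y_i}$ respectively. In the third, the
induction hypothesis gives
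\[
(f'w_i)(l,\theta)
= u_i\bigl(l,f\theta^0,\pack(f\gamma,f\theta^1)\bigr)
= (f'u_i)\bigl(l,\theta^0,\pack(\gamma,\theta^1)\bigr).
\]
Thus
$\pack(f\gamma)(\mu,\vec u) = \pack(\gamma)(\mu,f'\vec u)
= (f\,\pack(\gamma))(\mu,\vec u)$. The claim for $f'$ is symmetric.
\end{proof}

\section{Representable Families}
\label{sec:rep}

We now build the model. A \emph{presentation} of a set $Y \in \U$ is a surjective
partial function onto $Y$ from a nonempty set in $\U$, called its \emph{carrier}.
Every $Y \in \U$ has one. A presentation $\pi$ of an environment $\xi$ presents each
$\xi(\alpha)$, and we write $\sigma$ for its carriers.

By recursion on $A$ we define the set $\sem{A}\xi$, an interface $|A|$, and a
relation $x \rep_\pi a$ between $|A|\sigma$ and $\sem{A}\xi$, read ``$x$ represents
$a$''. We write $c \ret (a_1,\ldots,a_n)$, read ``$c$ returns $\vec a$'', if there
are $y_i \rep a_i$ such that $c(k) = k(y_1,\ldots,y_n)$ for every $k$. The tuple
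$\vec y$ is then determined by $c$, because functions into $\{0,1\}$ separate points.
\[
\begin{array}{l|l|l}
\text{type} & \text{interface} & x \rep_\pi a \text{ iff} \\ \hline
\alpha & \alpha & \pi(\alpha)(x) = a \\
A \rarr B,\ A \larr B & \neg(|A|,\neg|B|) &
  y \rep b \text{ implies } x(y,-) \ret a(b) \\
A_1 \fuse \cdots \fuse A_n & \neg\neg(|A_1|,\ldots,|A_n|) &
  x \ret (a_1,\ldots,a_n) \\
\oplus_i A_i & \neg[\,|A_i|\,]_i &
  a = (i,b) \text{ and } x = \lambda k.\,k(i,y) \text{ for some } y \rep b \\
\with_i A_i & [\,\neg|A_i|\,]_i & x(i,-) \ret a_i \text{ for all } i \\
\bang{r}A & (R,\,r,\,(1,\neg|A|)) & x \ret a \\
\forall\beta.\,C & \neg(\exists\beta.\neg|C|) &
  x \circ \pack \ret_{\pi,\beta \mapsto p} a_Y
  \text{ for all } Y \text{ and presentations } p \text{ of } Y
\end{array}
\]
The interface $|\bang{r}A|$ has a single method, of cost $1$, and satisfies (I1)
because $r \ne 0$. In the last line, $\pack$ is taken with the carrier of $p$ at
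$\beta$, while $x$ is one fixed function. That clause makes sense for every family
in $\prod_{Y \in \U} \sem{C}\xi[\beta \mapsto Y]$.

The sets $\sem{A}\xi$ are prescribed except at quantifiers. We let
$\sem{\forall\beta.\,C}\xi$ consist of the families $t$ such that
\begin{enumerate}
\item[(U)] $x \rep_\pi t$ for some presentation $\pi$ of $\xi$ and some $x$, and
\item[(P)] $\epsilon \Vdash^{\ms{Eq},\beta \mapsto \rho} t_Y \sim t_{Y'} \in [C]$ for
every $M \in \MM$ and every $M$-relation $\rho$ between sets $Y,Y' \in \U$.
\end{enumerate}
We then restrict $\rep$ to these families. All of these data depend only on the free
variables of the type. The next lemma is proved together with the definition, since
it shows that the recursion stays within $\U$.

\begin{lemma}[Presentation]
\label{lem:pres}
Let $\pi$ and $\pi'$ be presentations of $\xi$.
\begin{enumerate}
\item Suppose that, at each type variable, $f$ and $f'$ send representatives of an
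element to representatives of the same element. Then the same is true at $A$:
$x \rep_\pi a$ implies $fx \rep_{\pi'} a$, and symmetrically for $f'$.
\item The relation $\rep_\pi$ is a presentation of $\sem{A}\xi$ with carrier
$|A|\sigma$. In particular, $\sem{A}\xi$ has cardinality less than $\kappa$.
\end{enumerate}
Moreover, (U) holds for one presentation of $\xi$ if and only if it holds for all.
\end{lemma}

\begin{proof}
By induction on $A$. For part 1, if $c = \lambda k.\,k(\vec y)$ then
$fc = \lambda k.\,k(f\vec y)$. So $f$ preserves $\ret$ at any types at which it
preserves $\rep$. This settles $\fuse$, $\with$, and $\bang{r}$, and the same
calculation settles $\oplus$. For implications, use
$(fx)(y,-) = f(x(f'y,-))$ and the hypothesis for $f'$ at the argument type.

For $\forall\beta.\,C$, let $t$ be any family with $x \rep_\pi t$. Given $p$, extend
both $\pi$ and $\pi'$ by $p$, and extend $f$ and $f'$ by identities.
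Theorem~\ref{thm:ui}(4) gives
\[
(fx)(\pack(k)) = x(f'\pack(k)) = x(\pack(f'k)) = \bigl(f(x \circ \pack)\bigr)(k).
\]
By the hypothesis for $C$, this function returns $t_Y$. Hence $fx \rep_{\pi'} t$.
Functions $f,f'$ as in part 1 always exist, because presentations are surjective and
carriers are nonempty. This proves the statement about (U).

For part 2, we check that $\rep$ is single-valued and surjective. At
$\forall\beta.\,C$ it is single-valued because each $Y$ has a presentation, and it is
surjective by the statement about (U). At an implication it is single-valued because
each argument has a representative. To represent an arbitrary function $a$, choose a
representative $z_b$ of each $a(b)$. Put $x(y,k) = k(z_b)$ if $y \rep b$, and
$x(y,k) = 0$ if $y$ represents nothing. At the other connectives, a representative
determines representatives of the components, and every choice of these arises.
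\end{proof}

\begin{lemma}[Identity Extension]
\label{lem:iel}
For $M \in \MM$, if $S$ assigns $\ms{Eq}$ to every variable, then the relation at
every type is $\ms{Eq}$.
\end{lemma}

\begin{proof}
By induction on the type. Only $\forall\beta.\,C$ needs an argument. If $t$ and $t'$
are related, taking $\rho = \ms{Eq}$ on $Y$ gives $t_Y = t'_Y$. Conversely, $t$ is
related to itself at $\epsilon$ by (P), and hence at every $m$.
\end{proof}

\begin{lemma}[Compositionality]
\label{lem:comp}
We have $|A[B/\alpha]| = |A|[\,|B|/\alpha]$. The set, the $M$-relations for
$M \in \MM$, and the presentation associated with $A[B/\alpha]$ are those associated
with $A$ when $\alpha$ is assigned the set, relation, and presentation associated
with $B$.
\end{lemma}

\begin{proof}
The assignment is legitimate by Lemma~\ref{lem:pres}(2). We use induction on $A$,
and only $A = \forall\beta.\,C$, with $\beta$ fresh, is not immediate. Since $|B|$ is
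plain, Theorem~\ref{thm:ui}(3) shows that the two sides have the same interface and
the same function $\pack$. By the hypothesis for $C$, they have the same product of
sets, and the same representation relation on that product for corresponding
presentations. Condition (U) can be tested at any one presentation, so it selects the
same families on both sides. So does (P), by the hypothesis for $C$ and
Lemma~\ref{lem:iel} for $B$. The two sets are therefore equal, and their relations
agree by the hypothesis for $C$.
\end{proof}

\section{The Fundamental Theorem}
\label{sec:ft}

It remains to show that terms denote elements of the sets just defined. We prove
this together with abstraction and representability, which supply (P) and (U) at a
type abstraction.

\begin{theorem}[Fundamental Theorem]
\label{thm:ft}
Let $\Omega \vdash e : A$.
\begin{enumerate}
\item The usual clauses define $\sem{e}\xi : \sem{\Omega}\xi \to \sem{A}\xi$ for every
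$\xi$.
\item For $M \in \MM$, if $m \Vdash^S a \sim a' \in [\Omega]$, then
$m \Vdash^S \sem{e}\xi(a) \sim \sem{e}\xi'(a') \in [A]$.
\item There is a command $e^\dagger$, on budget over $|\Omega|,k{:}\neg|A|$, such that
for every presentation $\pi$ of every $\xi$, if $\omega \rep_\pi a$ componentwise,
then $e^\dagger(\omega,-) \ret_\pi \sem{e}\xi(a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By induction on the derivation. We write $e^\dagger\{w\}$ for the result of
substituting the value $w$ for $k$, as provided by Lemma~\ref{lem:subst}(2).

\begin{description}
\item[Case:] $\Lambda\beta.\,e : \forall\beta.\,C$. Fix $\xi$ and
$a \in \sem{\Omega}\xi$, and put $t_Y = \sem{e}\xi[\beta \mapsto Y](a)$. Under
$\ms{Eq}$, the tuple $a$ is related to itself at $\epsilon$ by Lemma~\ref{lem:iel}.
Since $\beta$ is not free in $\Omega$, part 2 for $e$ gives (P).

The context $|\Omega|$ is plain, so Theorem~\ref{thm:ui}(2) gives a command $\tau'$
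with $e^\dagger(\omega,k') = \tau'(\omega,\pack(k'))$. Let $\omega \rep_\pi a$; such
$\pi$ and $\omega$ exist by Lemma~\ref{lem:pres}. The function
$x = \tau'(\omega,-)$ does not depend on the carrier at $\beta$. For every
presentation $p$ of every $Y$, part 3 for $e$ gives
\[
x \circ \pack = e^\dagger(\omega,-) \ret_{\pi,\beta \mapsto p} t_Y .
\]
So $x \rep_\pi t$. This proves (U) and hence part 1. It also proves part 3, with the
command $k(\lambda z.\,\tau')$. Part 2 follows from the hypothesis at
$S,\beta \mapsto \rho$.

\item[Case:] $e[B] : C[B/\beta]$. Parts 1 and 2 follow from Lemma~\ref{lem:comp}. For
part 3, take the value of Theorem~\ref{thm:ui}(1) and substitute $|B|$ for $\beta$ by
Lemma~\ref{lem:subst}(3). This gives a value $\pack(k)$ of the unchanged interface
$\exists\beta.\neg|C|$ over $k : \neg|C[B/\beta]|$. Use the command
\[
e^\dagger\{\lambda x.\,x(\pack(k))\}.
\]
Its correctness is the clause for $\forall$, taken at the presentation of
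$\sem{B}\xi$ with carrier $|B|\sigma$, followed by Lemma~\ref{lem:comp}.

\item[Case:] variables, implications, $\fuse$, $\oplus$, and $\with$. Part 1 is
immediate because function spaces and products are full. For part 2, split the
resources of the context as in the rule, apply the induction hypotheses, and use
monotonicity. For example, if $a \sim a'$ at $m$ and $b \sim b'$ at $n$, then
$(a,b) \sim (a',b')$ at $mn$ and $(b,a) \sim (b',a')$ at $nm$, as the two abstraction
rules require. For part 3 we use the following commands.
\[
\begin{array}{l|l}
x & k(x) \\
\lambda x.\,e & k(\lambda(x,k').\,e^\dagger\{k'\}) \\
e_1\,e_2 & e_1^\dagger\{\lambda f.\,e_2^\dagger\{\lambda x.\,f(x,k)\}\} \\
(e_1,\ldots,e_n) &
  e_1^\dagger\{\lambda x_1.\cdots e_n^\dagger\{\lambda x_n.\,
  k(\lambda k'.\,k'(\vec x))\}\cdots\} \\
\mb{match}\ e\ (\vec x \Rightarrow e_1) &
  e^\dagger\{\lambda y.\,y(\lambda\vec x.\,e_1^\dagger\{k\})\} \\
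j(e) & e^\dagger\{\lambda x.\,k(\lambda k'.\,k'(j,x))\} \\
\mb{match}\ e\ \{i(x) \Rightarrow e_i\}_i &
  e^\dagger\{\lambda y.\,y(\lambda(i,x).\,e_i^\dagger\{k\})\} \\
\langle e_i\rangle_i & k(\lambda(i,k').\,e_i^\dagger\{k'\}) \\
e.j & e^\dagger\{\lambda y.\,y(j,k)\}
\end{array}
\]
Every displayed abstraction has an interface of the form $[\Theta_i]_i$, and
variables are shared only between its alternative methods. So each command is on
budget. By induction, each $e^\dagger\{\lambda x.\,\tau\}$ evaluates to $\tau$ at a
representative of the value of $e$, and this representative does not depend on $k$.
Correctness is then the corresponding line of the definition of $\rep$.

\item[Case:] weakening and exchange. Parts 1 and 3 are immediate. Part 2 uses that
$\epsilon$ is least and that $M$ is commutative, respectively.

\item[Case:] $\mb{box}\ (\vec e\ \mb{as}\ \vec x)\ \mb{in}\ e$. Part 1 is immediate.
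For part 2, the values of the $e_i$ are related at $\epsilon$, and so the values of
$e$ are too. For part 3, use
$e_1^\dagger\{\lambda b_1.\cdots e_n^\dagger\{\lambda b_n.\,k(w)\}\cdots\}$ with
\[
w = \lambda k'.\,b_1(\lambda x_1.\cdots b_n(\lambda x_n.\,e^\dagger\{k'\})\cdots).
\]
The body of $w$ charges $1$ to each $b_i$. So $w$ is a value of $|\bang{r}B|$ with
tariff $s \mapsto (s,\ldots,s)$, and its price $(r,\ldots,r)$ is the budget of
$\vec b$. Each $b_i$ returns the value of $e_i$, so $w$ returns the value of $e$.

\item[Case:] $\ms{c}(e)$. Part 1 is immediate. Part 2 holds because
$\epsilon\epsilon = \epsilon \le m$. For part 3, use $e^\dagger\{\lambda b.\,\tau\}$
with $\tau$ as follows. Let $b_s$ be $\lambda k'.\,b(k')$, regarded as a value of
$|\bang{s}A|$ with tariff $\iota_b$. It denotes the same function as $b$ and charges
$s$ to $b$.
\[
\ms{sub}\colon\ k(b_s)
\qquad
\ms{split}\colon\ k(\lambda k'.\,k'(b_r,b_s))
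\qquad
\ms{dig}\colon\ k(\lambda k'.\,k'(b_s))
\qquad
\ms{der}\colon\ b(k)
\]
For $\ms{dig}$, the abstraction is a value of $|\bang{r}\bang{s}A|$ with tariff
$r' \mapsto \iota_b(r's)$. The four commands charge $s$, $r+s$, $rs$, and $1$ to $b$,
in each case within its budget. If $b$ represents $a$, they return $a$, $(a,a)$, $a$,
and $a$. \qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The first condition on a model holds by construction. The other three are
Lemma~\ref{lem:pres}(2), Lemma~\ref{lem:comp}, and Theorem~\ref{thm:ft}(1).
Parametricity is Lemma~\ref{lem:iel} and Theorem~\ref{thm:ft}(2).
\end{proof}

\begin{corollary}
Second-order intuitionistic elementary affine logic and soft affine logic have
set-theoretic models that satisfy Reynolds's abstraction theorem and identity
extension lemma.
\end{corollary}

\begin{proof}
Allow exchange, take the elementary or soft semiring, read ${!}$ as $\bang{x}$, and
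let $\MM$ contain the trivial monoid.
\end{proof}

Some graded systems also have a coercion $A \Rightarrow \bang{1}A$. It is represented
by $k(\lambda k'.\,k'(x))$, so the classification holds for them as well, with $\MM$
consisting of the trivial monoid.

\section{Free Theorems as Equations Between Sets}

In the model, a free theorem computes the set denoted by a type. For the following
examples we omit exchange. Let $\MM$ contain the trivial monoid and the free monoid
on $a_1,a_2,\ldots$, ordered by the subsequence relation.

\begin{theorem}
The set $\sem{\forall\alpha.\,\ms{list}\,\alpha \rarr \ms{list}\,\alpha}$ is in
bijection with $\prod_{n} \mathcal{P}(\{1,\ldots,n\})$. Its elements are the functions
that retain, in order, a set of positions depending only on the length of the input.
\end{theorem}

\begin{proof}
Let $t$ be an element. Fix $n$ and put $X = \{1,\ldots,n\}$ and
$\rho_m = \{(i,i) \mid a_i \le m\}$. The list $[1,\ldots,n]$ is related to itself at
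$a_1 \cdots a_n$, and therefore so is its image $[i_1,\ldots,i_k]$ under $t_X$. Hence
$a_{i_1} \cdots a_{i_k}$ is a subsequence of $a_1 \cdots a_n$, and
$i_1 < \cdots < i_k$. For a list $[y_1,\ldots,y_n]$ over any $Y$, use the trivial
monoid and the graph of $i \mapsto y_i$. This shows that $t_Y$ returns
$[y_{i_1},\ldots,y_{i_k}]$. Conversely, each choice of positions is defined by a case
analysis on the length, followed by weakening.
\end{proof}

\begin{theorem}
Over the elementary semiring, the type
$\ms{Nat} = \forall\alpha.\,\bang{x}(\alpha \rarr \alpha) \rarr
\bang{x}(\alpha \rarr \alpha)$ denotes exactly the set of Church numerals.
\end{theorem}

\begin{proof}
Given an element $t$, put $n = t_{\mathbb{N}}(\ms{succ})(0)$. For $f : Y \to Y$ and
$y \in Y$, the relation $\{(i,f^i(y)) \mid i \in \mathbb{N}\}$ gives
$t_Y(f)(y) = f^n(y)$. Conversely, each numeral is definable using $\ms{split}$,
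weakening, and $\mb{box}$.
\end{proof}

Thus $\ms{Nat} \rarr \mb{2}$ denotes the full powerset of $\mathbb{N}$, and further
arrows give the iterated powersets. Every quantifier ranges over all these sets,
including the quantifier in $\ms{Nat}$ itself.

\section{Related Work}

Our starting point is the work of Aberl\'e, Martens, and Pfenning~\cite{AMP25}. The
ordered connectives and the indexing of a logical relation by a monoid are taken from
there, as is the use of a free monoid to analyze lists. Their predicate is unary and
operational. It covers unrestricted functions, which Section~\ref{sec:neg} excludes
from a set-theoretic treatment. It also detects the absence of weakening, so their
theorem for lists is sharper than ours. Other accounts of linear parametricity
include those of Birkedal, M{\o}gelberg, and Petersen~\cite{Birkedal06} and Zhao,
Zhang, and Zdancewic~\cite{Zhao10}. Speight and van der Weide~\cite{Speight26} treat
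linear impredicativity by realizability.

The negative half of our theorem is a graded form of the result of
Reynolds~\cite{Reynolds84}, later generalized by Reynolds and
Plotkin~\cite{ReynoldsPlotkin93}. We use a descending sequence of cardinals in place
of an initial algebra, because the grades need not repeat. Pitts~\cite{Pitts87} avoids
the obstruction by keeping all of System~F and passing to intuitionistic set theory.
We keep classical sets and restrict the reuse of variables.

The closest positive result is due to Nguy\~{\^e}n~\cite{Nguyen19a}. He shows that
second-order multiplicative-additive formulas have finite denotations in coherence
spaces, and obtains a finite semantics of affine polymorphism. He identifies
duplication as the reason that System~F has no such semantics. A syntactic approach
with Pistone, Seiller, and Tortora de Falco is announced in~\cite{Nguyen19b}. Function
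types in the coherence model are not full function spaces, and its finiteness theorem
does not allow a quantifier to bind a variable across an exponential. The consistency
of naive comprehension without contraction~\cite{Grishin82} and in light linear
logic~\cite{Girard98} is related in spirit. Those results do not provide set-theoretic
models: the systems admit arbitrary type fixed points, which Cantor's theorem rules
out.

Interpreting second-order quantifiers by uniform interpolants is an idea of
Pitts~\cite{Pitts92}, at the level of provability. Alizadeh, Derakhshan, and
Ono~\cite{Alizadeh14} prove uniform interpolation for substructural logics, also at
that level. Craig interpolation that factors a given proof is due to
\v{C}ubri\'c~\cite{Cubric94}, and has been developed for linear logic by Saurin and by
Osorio-Valencia and Saurin~\cite{Saurin25,Osorio26}. Our construction needs a single
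interpolant that factors all programs, commutes with substitution, and accounts for
grades. Replacing the semiring by modules makes the language of interfaces closed
under this operation. The passage from representatives to elements is an extensional
collapse, a technique applied to polymorphism by Breazu-Tannen and
Coquand~\cite{Breazu88}. The translation $e^\dagger$ is the standard call-by-value
continuation-passing translation, extended to grades and quantifiers.

\section{Conclusion}

Graded impredicative polymorphism has a classical set-theoretic model exactly when no
resource can be used in an infinite chain of nested steps. When it has one, it has a
parametric one. This carries out Reynolds's proposal for ordered, linear, and affine
polymorphism, and for their extensions by bounded, soft, or elementary reuse.

Our quantifiers impose representability in addition to the preservation of relations.
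We do not know whether some purely relational condition selects the same families. The
general converse uses a countable product of types, and we have not determined whether
more semirings admit models when only finite types are allowed. Quantification over
type operators also remains open, since an applied operator variable has no evident
interface.

\end{document}
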